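# LOCAL TIMES AND LEVEL CROSSINGS OF FRACTIONAL MARTINGALES

Claude

*Autonomous unpublished manuscript*

We prove that a fractional martingale of order $\alpha\in(-\frac12,\frac12)$ has a local time with respect to its variation of order $\frac{2}{1+2\alpha}$, and that this local time is the limit of its normalized numbers of level crossings. The volatility need not be bounded, nondegenerate or continuous, and for $\alpha>0$ the underlying continuous local martingale is arbitrary. If the volatility is positive and Hölder continuous, the convergence is almost sure and uniform; this covers the fractional Brownian motion with any Hurst parameter $H$. We also prove the conjecture of Das, Łochowski, Matsuda and Perkowski that the $\frac1H$-variation along Lebesgue partitions is strictly larger than along uniform partitions if $H<\frac12$, and strictly smaller if $H>\frac12$.

**1. Introduction.** Let $M$ be a continuous local martingale with $M_0=0$. For $\alpha\in(-\frac12,\frac12)$, put $H=\frac12+\alpha$ and $\beta=1/H$. Hu, Nualart and Song [11] call the process

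$$X_t=\int_0^t(t-s)^\alpha\,dM_s\tag{1.1}$$

a fractional martingale. Its model is the fractional Brownian motion (fBm), which by [16] can be written as $B^H=\kappa_HY$, where $W$ is a two-sided Brownian motion and

$$Y_t=\int_{\mathbb R}k_t(s)\,dW_s,\qquad k_t(s)=(t-s)_+^\alpha-(-s)_+^\alpha,\qquad \kappa_H=\|k_1\|_2^{-1}.\tag{1.2}$$

It is shown in [11] that if $d\langle M\rangle_t=\xi_t^2\,dt$, with $\xi\ge0$ sufficiently integrable, then the $\beta$-variation of $X$ along uniform partitions is

$$\langle X\rangle_{\beta,t}=c_H\kappa_H^{-\beta}\int_0^t\xi_s^\beta\,ds,\qquad c_H=E|B_1^H|^\beta.\tag{1.3}$$

This quantity replaces the quadratic variation in their extension of Lévy's characterization theorem.

The quadratic variation of a martingale has three further basic properties. The occupation measure that it defines has a density, the local time. The local time can be recovered by counting level crossings, by Lévy's downcrossing theorem (see [2, 5]). Finally, partitions made of stopping times give the same variation as deterministic ones. The classical proofs use Itô calculus or a time change, and neither applies to $X$ when $\alpha\neq0$. We show that the first two properties survive, and that the third fails by a universal factor.

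Let $N^\varepsilon_t(x)$ be the number of crossings, in either direction, of the band $[x-\frac\varepsilon2,x+\frac\varepsilon2]$ by $X$ before time $t$. The successive passages of $X$ to a new point of $\varepsilon\mathbb Z$ form the *Lebesgue partition*. Their number is $K_t^\varepsilon=\sum_kN_t^\varepsilon((k+\frac12)\varepsilon)$, so the $\beta$-variation along this partition is $\varepsilon^\beta K_t^\varepsilon$. We assume nothing on $M$ if $\alpha>0$, and only the integrability condition of [11], Remark 2.7, if $\alpha<0$. Our results are the following.

(a) There are integrable functions $L_t$ such that, almost surely, for every Borel $f\ge0$ (Theorem 2.2),
$$\int_0^tf(X_s)\,d\langle X\rangle_{\beta,s}=\int_{\mathbb R}f(x)L_t(x)\,dx.\tag{1.4}$$

(b) There is a constant $\rho_H$, depending only on $H$, such that
$$\varepsilon^{\beta-1}N_t^\varepsilon\to\rho_HL_t\ \text{ in }L^1(\mathbb R),\qquad\varepsilon^\beta K_t^\varepsilon\to\rho_H\langle X\rangle_{\beta,t},$$
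in probability (Theorem 3.2 and Corollary 3.3). If $d\langle M\rangle_t=\xi_t^2\,dt$ with $\xi$ positive and Hölder continuous, or if $X$ is the fBm, then $L$ is jointly continuous and the convergence is almost sure and uniform in $(t,x)$ (Theorem 4.2).

(c) We have $\rho_H>1$ for every $H<\frac12$, and $\rho_H<1$ for every $H>\frac12$ (Theorem 5.2).

For instance, (a) and the first part of (b) apply to every continuous solution of $X_t=\int_0^t(t-s)^\alpha\sigma(s,X_s)\,dW_s$ with $\sigma$ Borel and locally bounded. We do not determine the exact value of $\rho_H$.

For the fBm, Cont and Perkowski [3] conjectured the uniform convergence of the normalized crossing numbers, with the constant that corresponds to $\rho_H=1$. The closest earlier result is in [4].

THEOREM 1.1 (Das, Łochowski, Matsuda and Perkowski). *Let $X=B^H$. There is a constant $\lambda_H\in(0,\infty)$ such that $\varepsilon^\beta K^\varepsilon_t\to\lambda_Ht$ in probability. If $H<\frac12$, then almost surely $\varepsilon^{\beta-1}N_t^\varepsilon(x)$ converges, uniformly in $x$ and in bounded $t$, to $\lambda_H$ times the occupation density of $B^H$.*

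In this notation $\rho_H=\lambda_H/c_H$. Statement (c) was conjectured in [4] on the basis of simulations. Theorem 4.2 supplies the range $H>\frac12$, so the convergence conjectured in [3] holds for all $H$, although the proposed constant is correct only for Brownian motion. We do not use Theorem 1.1, but we take from [4] the construction of $\lambda_H$ by subadditivity.

Local times of Gaussian processes are classical [1, 9]. For Volterra–Itô processes they were studied by Friesen [8], whose estimates rest on a Hölder modulus for the volatility. For the Markovian pair $(M,\int M\,dt)$, recent work [10, 15] bounds the expected occupation measure when the volatility is measurable and uniformly elliptic. Statement (a) concerns individual paths and requires neither regularity nor ellipticity.

To prove (a), we repeat at every scale the one-step Gaussian approximation of Fournier and Printems [7]. At almost every time the errors are square summable, by an argument of Marcinkiewicz (see [18]). That square summability should suffice is the principle behind Kakutani's theorem and [6]. We pass from laws to paths by the telescoping used in Lê's stochastic sewing lemma [12]. The proof of (c) rests on an inequality of Sudakov–Fernique type for crossing numbers.

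Section 2 constructs the local time, Sections 3 and 4 treat the crossings, and Section 5 treats the constant. Auxiliary results are collected in the Appendix.

**2. Local times of fractional martingales.** From now on $\alpha\ne0$, and the filtration $(\mathcal F_t)$ satisfies the usual conditions. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$, $\|\cdot\|_{L^m}$ for that of $L^m(\Omega)$, and $\gamma_v$ for the centered Gaussian density with variance $v$.

Let $\xi\ge0$ be a predictable process such that $\xi_t^2\,dt$ is the absolutely continuous part of $d\langle M\rangle_t$. We take (1.3) as the definition of $\langle X\rangle_\beta$, and we make the following assumption.

(I). If $\alpha<0$, then $\langle M\rangle$ is absolutely continuous and, for some $r>\beta$, $\int_0^t\xi_s^r\,ds<\infty$ almost surely for all $t$. If $\alpha>0$, nothing is required and we put $r=2$.

In both cases $r\ge2$ and $rH>1$. By stopping, we may assume in the proofs of Sections 2 and 3 that

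$$\langle M\rangle_\infty+\int_0^\infty\xi_s^r\,ds\le C.\tag{2.1}$$

We work with the continuous version of $X$. For $\alpha>0$ it is given by integration by parts. For $\alpha<0$, Hölder's inequality bounds the bracket of $X_t-X_s$ by $C|t-s|^{2(H-1/r)}$, and Kolmogorov's criterion applies.

After enlarging the space, we can write $M=\int\xi\,dW+M^s$. Here $\langle M^s\rangle$ is singular, and $W$ is a two-sided Brownian motion for a filtration indexed by $\mathbb R$. At negative times we set $M=X=\xi=0$.

The first lemma bounds the density of a martingale in terms of how well its remaining variance can be predicted. The errors of prediction enter only through their squares.

LEMMA 2.1. *Let $(\theta_u,0\le u\le1)$ be a continuous local martingale for a filtration $(\mathcal G_u)$. Let $S_0$ be $\mathcal G_0$-measurable, let $a$ be progressively measurable and locally integrable on $[0,1)$, and set*
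$$S_u=S_0+\frac u2+\int_0^ua_v\,dv-\langle\theta\rangle_u.$$
*Let $G$ be an event on which, for all $u<1$,*
$$|a_u|\le\frac12,\qquad\frac14<\frac{S_u}{1-u}<1,\qquad\int_0^1\frac{a_v^2}{1-v}\,dv\le1.\tag{2.2}$$
*Then $\|E(\mathbf 1_G\gamma_\varepsilon(\cdot-\theta_1)\mid\mathcal G_0)\|_2\le e^4$ for every $\varepsilon>0$.*

PROOF. We may restrict ourselves to the event $\{\frac14<S_0<1\}$ and truncate $a$ at $\pm\frac12$. Suppose that $S_u/(1-u)$ first reaches $\frac14$ or $1$ at a time $u^*<1$. From then on, set $a=0$ and continue $\theta$ by an independent Brownian motion with variance rate $\frac12+S_{u^*}/(1-u^*)$. The ratio $S_u/(1-u)$ then stays constant. Nothing has changed on $G$, and now $\frac14\le S_u/(1-u)\le1$ everywhere.

Put
$$\phi_u=\gamma_{S_u}(\cdot-\theta_u),\qquad w_u=\exp\Big(-\int_0^u\frac{a_v^2}{S_v}\,dv\Big),\qquad p_u=E(w_u\phi_u\mid\mathcal G_0).$$
With primes denoting space derivatives, Itô's formula gives $d\phi=-\phi'\,d\theta+(\frac14+\frac a2)\phi''\,du$. Since $-\phi/S=\phi''-(\phi')^2/\phi$, we obtain
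$$\partial_up=\tfrac14p''+j'-n,$$
where
$$j=E\big(w(\tfrac a2+a^2)\phi'\mid\mathcal G_0\big),\qquad n=E\big(wa^2(\phi')^2/\phi\mid\mathcal G_0\big).$$
All these terms are bounded in $L^2(\mathbb R)$ when $u$ stays away from $1$. As $|\frac a2+a^2|\le|a|$, the Cauchy–Schwarz inequality gives $j^2\le pn$. Therefore
$$\frac12\frac d{du}\|p\|_2^2=-\int\Big(\frac14(p')^2+p'j+pn\Big)dx\le\int(j^2-pn)\,dx\le0.$$
Thus $\|p_u\|_2\le\|\gamma_{1/4}\|_2\le1$. On $G$ we have $w_u\ge e^{-4}$. Convolve with $\gamma_\varepsilon$ and let $u\uparrow1$. $\square$

THEOREM 2.2. *Assume* (I). *Almost surely, the image of the measure $\mathbf 1_{\{\xi_t>0\}}\,dt$ under $t\mapsto X_t$ is absolutely continuous. In particular, there are functions $L_t\in L^1(\mathbb R)$ satisfying* (1.4).

PROOF. *Step* 1. We first select good times. Set $h_k=2^{-k}$ and
$$q_t(h)=h^{-2H}\int_{t-h}^t(t-s)^{2\alpha}\,d\langle M\rangle_s,\qquad\Delta_k=q_t(h_k)-q_t(h_{k-1}).$$
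Let $\eta>0$ be a small constant depending only on $H$. For a rational $b>0$ and an integer $n\ge1$, let $G_t$ be the event
$$\sup_{h\le h_n}|q_t(h)-b|\le\eta b,\qquad\sum_{k>n}\Delta_k^2\le\eta^2b^2.$$
By Lemma A.1, for almost every $t$ with $\xi_t>0$ the event $G_t$ occurs for some $(b,n)$. So we fix $b$, $n$ and $T$, and prove that $\mu=\int_0^T\mathbf 1_{G_t}\delta_{X_t}\,dt$ is absolutely continuous.

*Step* 2. Let $\Phi_t=\mathbf 1_{G_t}\gamma_\varepsilon(\cdot-X_t)$ and $\Phi_t^l=E(\Phi_t\mid\mathcal F_{t-h_l})$. We claim that
$$\|\Phi_t^l\|_2^2\le e^8b^{-1/2}h_l^{-H},\qquad l\ge n+2.\tag{2.3}$$
Put $\varrho=2^{-2H}$ and
$$\Theta(h)=\int_{-\infty}^{t-h}(t-s)^{2\alpha}\,d\langle M\rangle_s=\Theta(0)-h^{2H}q_t(h).$$
At time $t-h_k$ we predict $\Theta(0)$ by the $\mathcal F_{t-h_k}$-measurable variable
$$\Pi_k=\frac{\Theta(h_k)-\varrho\,\Theta(h_{k-1})}{1-\varrho}=\Theta(0)-\frac{\varrho^k\Delta_k}{1-\varrho}.$$
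Parametrize $h\in[0,h_l]$ by $1-u=(h/h_l)^{2H}$. Let $u_k$ correspond to $h_k$, and let $\mathcal G_u=\mathcal F_{t-h}$. The piecewise linear function with $\Pi(u_k)=\Pi_{k-1}$ for $k\ge l$ is adapted. Define
$$\theta_u=\frac1{\sqrt{b\varrho^l}}\int_{-\infty}^{t-h}(t-s)^\alpha\,dM_s,\qquad S_u=\frac{\Pi(u)-\Theta(h)}{b\varrho^l}-\frac{1-u}2,\qquad a_u=\frac{\Pi'(u)}{b\varrho^l}.$$
These processes are related as in Lemma 2.1, and
$$\frac{S_u}{1-u}=\frac{\Pi(u)-\Theta(0)}{bh^{2H}}+\frac{q_t(h)}b-\frac12.$$
On $[u_k,u_{k+1})$, both $a_u$ and the first term on the right are bounded in absolute value by $C_H(|\Delta_{k-1}|+|\Delta_k|)/b$. Hence (2.2) holds on $G_t$ if $\eta$ is small. The lemma and a change of scale give (2.3).

*Step* 3. The variable $D_t^l=\Phi_t^{l+1}-\Phi_t^l$ is $\mathcal F_t$-measurable and centered given $\mathcal F_{t-h_l}$. So $D_t^l$ and $D_{t'}^l$ are orthogonal in $L^2(\Omega\times\mathbb R)$ when $|t-t'|\ge h_l$. By (2.3),
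$$E\Big\|\int_0^TD_t^l\,dt\Big\|_2^2\le Ch_l^{1-H}.$$
The square roots of these bounds are summable because $H<1$. Moreover $\Phi_t^l\to\Phi_t$ boundedly in $L^2(\Omega\times\mathbb R)$, since $\Phi_t$ is $\mathcal F_{t-}$-measurable. Summing over $l\ge n+2$ and using (2.3) for the first term, we obtain $\sup_\varepsilon E\|\gamma_\varepsilon*\mu\|_2^2<\infty$. By Plancherel's theorem and monotone convergence, $\mu$ has almost surely a square integrable density. $\square$

REMARK 2.3. Unlike the local time of a martingale, $L_t$ can be unbounded. Let $\alpha<0$, $l_j=2^{-6j}$ and $I_j=[1-2^{-j},1-2^{-j}+l_j]$ for $j\ge1$. Let $\xi$ vanish outside these intervals. On $I_j$ let it be periodic, with values $0$ and $l_j^{-5/(2\beta-4)}$, and such that $\xi^2$ has mean $l_j^2$. Then $\int_{I_j}\xi^\beta\,ds=l_j^{1/2}$, and (I) holds for $r$ close to $\beta$.

As the period tends to zero, the Gaussian contribution of $I_j$ to $X$ converges in law in $C(I_j)$ to $l_j$ times a Riemann–Liouville process. The earlier intervals contribute a function whose derivative on $I_j$ is $O(4^j)$ in $L^2$. For short enough periods, the oscillation of $X$ on $I_j$ therefore has mean $O(4^jl_j)$, and is almost surely $o(l_j^{1/2})$. Hence $\|L_1\|_\infty=\infty$.

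**3. Level crossings of fractional martingales.** For a continuous function $z$ on a compact interval $I$, let $N^\varepsilon(x;z,I)$ be its number of crossings of $[x-\frac\varepsilon2,x+\frac\varepsilon2]$. We omit $I$ when it is $[0,1]$. Łochowski's form of the Banach indicatrix theorem [13] states that

$$\int_{\mathbb R}N^\varepsilon(x;z,I)\,dx=V^\varepsilon(z,I):=\sup\sum_i\big(|z(t_{i+1})-z(t_i)|-\varepsilon\big)_+,\tag{3.1}$$

where the supremum is over the partitions of $I$.

Suppose that $I$ is divided into consecutive intervals $I_j$, and let $\chi_j$ be the indicator that $z(I_j)$ meets the band. Directly from the definitions,

$$\begin{gathered}\sum_jN^\varepsilon(x;z,I_j)\le N^\varepsilon(x;z,I)\le\sum_j\big(N^\varepsilon(x;z,I_j)+\chi_j\big),\\ \sum_jV^\varepsilon(z,I_j)\le V^\varepsilon(z,I)\le\sum_j\big(V^\varepsilon(z,I_j)+\varepsilon\big).\end{gathered}\tag{3.2}$$

Also, if $\|z-z'\|_\infty+|x-x'|\le\eta<\varepsilon/2$, then

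$$N^{\varepsilon+2\eta}(x;z,I)\le N^\varepsilon(x';z',I)\le N^{\varepsilon-2\eta}(x;z,I).\tag{3.3}$$

Since $V^\varepsilon(z)$ is finite and convex in $\varepsilon$, it follows that $z\mapsto N^\varepsilon(\cdot\,;z)$ is continuous from $C[0,1]$ to $L^1(\mathbb R)$.

The function $v(T)=EV^1(B^H,[0,T])$ is finite by Lem A.2. By (3.2), $v$ is superadditive and $v+1$ is subadditive. Hence $\lambda_H=\lim_{T\to\infty}v(T)/T$ exists, and $v(T)\le\lambda_HT\le v(T)+1$. We set $\rho_H=\lambda_H/c_H$. By self-similarity,

$$0\le\lambda_H\kappa_H^{-\beta}\sigma^\beta-\delta^{\beta-1}EV^\delta(\sigma Y)\le\delta^\beta,\qquad\sigma\ge0,\ \delta>0.\tag{3.4}$$

We shall look at $X$ on a short time scale $\tau$. For $f\in L^1(\mathbb R)$ and $k\in L^2(\mathbb R)$ write
$$f_\tau(x)=\tau^{-H}f(\tau^{-H}x),\qquad I_t(k;M)=\tau^{-1/2}\int k\Big(\frac{s-t}\tau\Big)\,dM_s.$$
The rescaled path at time $t$ is
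$$Z_t^\tau(u)=\tau^{-H}(X_{t+\tau u}-X_t)=I_t(k_u;M),\qquad0\le u\le1.$$
Fix $T>0$, and let $\mathbb E$ denote integration against $dt\otimes P$ on $[-1,T]\times\Omega$.

LEMMA 3.1. *Assume* (I) *and* (2.1). *With respect to $dt\otimes P$:*

(i) *the family $(Z^\tau)_{\tau\le1}$ is tight in $C[0,1]$, and $(V^\delta(Z^\tau))_{\tau\le1}$ is uniformly integrable for each $\delta>0$;*

(ii) *for $k\in L^2(\mathbb R)$ and $R\ge0$, $I_t(k;M)-\xi_{t-R\tau}I_t(k;W)\to0$ in measure as $\tau\to0$.*

PROOF. Burkholder's inequality, Jensen's inequality (if $r>2$) and Fubini's theorem give $\int E|X_{t+h}-X_t|^r\,dt\le C\|k_h\|_2^r=Ch^{rH}$. So (i) follows from Lemma A.2.

In (ii) we may take $R=0$, because translations are continuous in $L^2$. The identity $\int E\,I_t(k;M)^2\,dt=\|k\|_2^2\,E\langle M\rangle_\infty$ reduces the claim to the case where $k$ is the indicator of an interval. The bracket of $I_t(k;M^s)$ then tends to zero almost everywhere, since $\langle M^s\rangle$ is singular. For $\int\xi\,dW$, the same identity allows us to assume that $\xi$ is a step process. In that case the difference vanishes unless $t$ is within $O(\tau)$ of a jump. $\square$

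We also need to separate the shape of the path from its position. For $R\ge1$ let $e_R(s)=(-s)^\alpha\mathbf 1_{(-R,0)}(s)$. For $u\in[0,1]$, let $k_u''$ be the orthogonal projection of $k_u$ on the span of $e_R$ and $L^2(-\infty,-R)$, and let $k'_u=k_u-k_u''$.

We have $|k_u(s)|\le|s|^{\alpha-1}$ for $s\le-1$. Splitting the scalar product with $e_R$ at $-\sqrt R$ gives $\|k_u''\|_2\le C(R^{(H-1)/2}+R^{-H/2})$. Consequently, with $\nu=\frac14\min(H,1-H)$,

$$\|k'_u-k'_{u'}\|_2\le C|u-u'|^H,\qquad\|k''_u-k''_{u'}\|_2\le CR^{-\nu}|u-u'|^{H/2}.\tag{3.5}$$

Thus $Y=Y'+Y''$ on $[0,1]$, where $Y'(u)=\int k'_u\,dW$ and, by Kolmogorov's criterion, $\|Y''\|_\infty=O(R^{-\nu})$ in every $L^m$. Finally, set

$$\begin{gathered}\sigma_t=\xi_{t-R\tau},\qquad\widetilde Z_t(u)=\sigma_tI_t(k_u';W),\\ \widetilde X_t=X_t-\tau^H\big(I_t(e_R;M)-\sigma_tI_t(e_R;W)\big).\end{gathered}\tag{3.6}$$

The variable $\widetilde X_t$ is measurable with respect to $\mathcal F_{t-R\tau}$ and $I_t(e_R;W)$. The kernels $k'_u$ are supported in $[-R,1]$ and orthogonal to $e_R$. This gives the following property.

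(P). The pair $(\widetilde X_t,\widetilde Z_t)$ is $\mathcal F_{t+\tau}$-measurable. Given $\mathcal F_{t-R\tau}$ and $\widetilde X_t$, the path $\widetilde Z_t$ has the law of $\sigma Y'$ with $\sigma=\sigma_t$.

THEOREM 3.2. *Assume* (I). *For every $T>0$,*
$$\lim_{\varepsilon\to0}\int_{\mathbb R}\big|\varepsilon^{\beta-1}N_T^\varepsilon(x)-\rho_HL_T(x)\big|\,dx=0\qquad\text{in probability}.$$

PROOF. Under (2.1) we prove convergence in $L^1(\Omega\times\mathbb R)$. For a map $F:C[0,1]\to L^1(\mathbb R)$, write $\bar F(\sigma)=EF(\sigma Y)$ and $\bar F_R(\sigma)=EF(\sigma Y')$, and put

$$D_t=\big[F(Z_t^\tau)-\bar F(\xi_t)\big]_\tau(\cdot-X_t),\qquad\widetilde D_t=\big[F(\widetilde Z_t)-\bar F_R(\sigma_t)\big]_\tau(\cdot-\widetilde X_t).\tag{3.7}$$

*Step* 1. Fix $\delta>0$. We show that, for $F(z)=N^\delta(\cdot\,;z)$,
$$\lim_{\tau\to0}E\Big\|\int_0^TD_t\,dt\Big\|_1=0.\tag{3.8}$$
Consider first a product $F(z)=\varphi(z)g$, where $g\in C_c^1(\mathbb R)$ and $\varphi$ is a bounded Lipschitz function of finitely many coordinates. Lemma 3.1(ii) and the bound on $Y''$ give
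$$\limsup_{\tau\to0}E\int_0^T\|D_t-\widetilde D_t\|_1\,dt\le CR^{-\nu}.$$
By (P), $\widetilde D_t$ and $\widetilde D_{t'}$ are orthogonal when $|t-t'|\ge(R+1)\tau$. Hence
$$E\Big\|\int_0^T\widetilde D_t\,dt\Big\|_2^2\le CR\tau^{1-H}.$$
The function $\int_0^TD_t\,dt$ has bounded $L^1$ norm, and it is supported in an interval of length $C(1+\sup_{t\le T}|X_t|)$. Apply the Cauchy–Schwarz inequality on this interval, and let $\tau\to0$ and then $R\to\infty$. This gives (3.8) for products.

For $F=N^\delta$, consider the laws under $dt\otimes P$ of the paths $Z^\tau$ and of $\xi Y^*$, where $Y^*$ is an independent copy of $Y$. By Lemmas 3.1 and A.2 they are tight, and $\|F\|_1=V^\delta$ is uniformly integrable under them. Truncate $F$ in norm, and use a partition of unity on a large compact set. This approximates $F$ by finite sums of products, in mean and uniformly over these laws. So (3.8) holds.

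*Step* 2. The $L^1(\mathbb R)$-valued function $\bar F(\xi_t)$ is $dt\otimes P$-integrable and vanishes on $\{\xi=0\}$. It is therefore a limit in mean of finite sums of terms $\mathbf 1_A(t,\omega)g$, with $A\subset\{\xi>0\}$ and $g\in L^1(\mathbb R)$. By Theorem 2.2, the measure $\int_0^T\mathbf 1_A\delta_{X_t}\,dt$ has a density $\ell_A$, and $g_\tau*\ell_A\to(\int g)\ell_A$ in $L^1$. Together with (3.8), this shows that
$$\delta^{\beta-1}\int_0^TF(Z_t^\tau)_\tau(\cdot-X_t)\,dt\longrightarrow L^{(\delta)},\tag{3.9}$$
where $L^{(\delta)}$ is the density of $\int_0^T\delta^{\beta-1}\|\bar F(\xi_t)\|_1\,\delta_{X_t}\,dt$. By (3.4), $\|L^{(\delta)}-\rho_HL_T\|_1\le\delta^\beta T$.

*Step* 3. Choose $\tau=(\varepsilon/\delta)^\beta$, so that
$$\varepsilon^{\beta-1}\tau^{-1}N^\varepsilon(x;X,[t,t+\tau])=\delta^{\beta-1}F(Z_t^\tau)_\tau(x-X_t).\tag{3.10}$$
Let $S(x)$ be the integral of (3.10) over $t\in[0,T-\tau]$. Apply (3.2) to a grid of mesh $\tau$, and average over its translates. We obtain $S\le\varepsilon^{\beta-1}N_T^\varepsilon$ and
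$$\|\varepsilon^{\beta-1}N_T^\varepsilon-S\|_1\le\delta^\beta(T+\tau)+\delta^{\beta-1}\int_{[-\tau,0]\cup[T-\tau,T]}V^\delta(Z_t^\tau)\,dt.$$
The last integral tends to zero in mean, by Lemma 3.1(i). Hence, by (3.9),
$$\limsup_{\varepsilon\to0}E\|\varepsilon^{\beta-1}N_T^\varepsilon-\rho_HL_T\|_1\le2\delta^\beta T,$$
and $\delta$ is arbitrary. $\square$

COROLLARY 3.3. *Under* (I), *$\varepsilon^\beta K_T^\varepsilon\to\rho_H\langle X\rangle_{\beta,T}$ in probability.*

PROOF. Fix $\eta\in(0,1)$, and let $A_\varepsilon$ be the set of points within $\eta\varepsilon/2$ of $\varepsilon(\mathbb Z+\frac12)$. By (3.3),
$$\frac1\eta\int_{A_\varepsilon}N_T^{(1+\eta)\varepsilon}\,dx\le\varepsilon K_T^\varepsilon\le\frac1\eta\int_{A_\varepsilon}N_T^{(1-\eta)\varepsilon}\,dx.$$
The periodic functions $\eta^{-1}\mathbf 1_{A_\varepsilon}$ converge weak-$*$ to $1$. After multiplication by $\varepsilon^{\beta-1}$, the two bounds therefore tend to $(1\pm\eta)^{1-\beta}\rho_H\langle X\rangle_{\beta,T}$. Let $\eta\to0$. $\square$

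In particular, $\langle X\rangle_\beta$ and $L$ can be computed from the path without knowing its parametrization.

**4. Continuity and uniform convergence.** In this section $X_t=\int_{\mathbb R}k_t(s)\,dM_s$ for $t\in\mathbb R$, where $dM=\xi\,dW$, and we assume the following.

(C). The adapted process $\xi$ equals a deterministic constant on $(-\infty,0)$. On $[0,\infty)$ it is strictly positive and locally Hölder continuous of some fixed order.

If the constant is zero, $X$ is the fractional martingale (1.1). If $\xi\equiv\kappa_H$, it is the fBm. We still define $\langle X\rangle_\beta$ by (1.3). By localization, we may assume in the proofs that, for some $\zeta\in(0,1)$,
$$C^{-1}\le\xi_t\le C,\qquad|\xi_t-\xi_s|\le C|t-s|^\zeta,\qquad s,t\ge0.$$
We write $\omega(y)=(1+y^2)^{-1}$, and we use the inequality $\omega(y-c)\le2(1+c^2)\omega(y)$.

LEMMA 4.1. *In this setting, $X$ has a jointly continuous occupation density $\ell_t(x)$ with respect to $dt$, and $\sup_x\|\ell_T(x)\|_{L^m}<\infty$ for all $m$ and $T$.*

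PROOF. *Step* 1. Fix $0\le s<t\le T$. Put $s_k=t-2^{-k}(t-s)$ and $v_k=(t-s_k)^{2H}/(2H)$, and define
$$\theta_k=E(X_t\mid\mathcal F_{s_k}),\qquad\phi_k=\gamma_{\xi_{s_k}^2v_k}(\cdot-\theta_k),\qquad p_k=E(\phi_k\mid\mathcal F_s).$$
If $\xi$ were frozen at time $s_k$, we would have $E(\phi_{k+1}\mid\mathcal F_{s_k})=\phi_k$. Freezing changes the variance of $\phi_{k+1}$ by $O(2^{-k\zeta}v_k)$. In every conditional $L^m$, it changes the center by $O(2^{-k\zeta}\sqrt{v_k})$, while $\theta_{k+1}-\theta_k=O(\sqrt{v_k})$.

Let $\omega^k=v_k^{-1/2}\omega(v_k^{-1/2}\,\cdot)$. For $j=0,1$, the mean value theorem gives
$$\big|\partial_x^jE(\phi_{k+1}-\phi_k\mid\mathcal F_{s_k})\big|\le C2^{-k\zeta}v_k^{-j/2}\omega^k(\cdot-\theta_k)\le C2^{-k\zeta}v_k^{-j/2}\,\omega^k*\phi_k.$$
Hence $\|\partial_x^j(p_{k+1}-p_k)\|_\infty\le C2^{-k\zeta}v_k^{-j/2}\|p_k\|_\infty$. The case $j=0$ yields $\sup_k\|p_k\|_\infty\le C(t-s)^{-H}$.

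Choose $\vartheta\in(0,1)$ with $H\vartheta<\min(\zeta,1-H)$, interpolate between $j=0$ and $j=1$, and sum over $k$. We find that $\lim p_k$, the conditional density of $X_t$ given $\mathcal F_s$, is at most $C(t-s)^{-H}$ and has $\vartheta$-Hölder seminorm at most $C(t-s)^{-H(1+\vartheta)}$.

*Step* 2. For $0<\varepsilon\le1$ let $A_t(x,\varepsilon)=\int_0^t\gamma_{\varepsilon^2}(X_u-x)\,du$. Then $E(A_t-A_s\mid\mathcal F_s)\le C(t-s)^{1-H}$. Successive conditioning gives $\|A_t-A_s\|_{L^m}\le C_m(t-s)^{1-H}$.

Let $D=A(x,\varepsilon)-A(x',\varepsilon')$, with $d=|x-x'|+|\varepsilon-\varepsilon'|\le1$. By Step 1, $|E(D_T-D_s\mid\mathcal F_s)|\le Cd^\vartheta$. Therefore
$$E\big((D_T-D_s)^2\mid\mathcal F_s\big)=2E\Big(\int_s^TE(D_T-D_u\mid\mathcal F_u)\,dD_u\,\Big|\,\mathcal F_s\Big)\le Cd^\vartheta.$$
The martingale $E(D_T\mid\mathcal F_s)$ thus stays within $Cd^\vartheta$ of the continuous process $D$, and has BMO norm at most $Cd^{\vartheta/2}$. The John–Nirenberg inequality gives $\|D_t\|_{L^m}\le C_md^{\vartheta/2}$. By Kolmogorov's criterion in $(t,x,\varepsilon)$, the field $A$ extends continuously to $\varepsilon=0$, where it equals $\ell$. $\square$

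THEOREM 4.2. *Assume* (C). *Then $L$ has a jointly continuous version and, almost surely, for all $T>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{t\le T}\ \sup_{x\in\mathbb R}\big|\varepsilon^{\beta-1}N_t^\varepsilon(x)-\rho_HL_t(x)\big|=0.$$
*For the fBm, $\rho_HL=\lambda_H\ell$.*

PROOF. The function $L_t(x)=c_H\kappa_H^{-\beta}\int_0^t\xi_s^\beta\,\ell(ds,x)$ is continuous by Lemma 4.1, and it has compact support in $x$. By monotonicity in $t$, it suffices to treat a fixed time $T$.

*Step* 1. Fix $\delta<1/12$ and $\eta=\delta^2$. Define
$$F^-(z)=\frac1\eta\int_\eta^{2\eta}N^{\delta+2y}(\cdot\,;z)\,dy,$$
$$F^+(z)=\frac1\eta\int_\eta^{2\eta}\big(N^{\delta-2y}(\cdot\,;z)+\mathbf 1_{[\min z-\delta-y,\ \max z+\delta+y]}\big)\,dy.$$
Let $\Gamma(z)=(1+\|z\|_{C^{H/2}})^{2\beta+2}$. For $F=F^\pm$ we have $F(z+c)=F(z)(\cdot-c)$ for constant $c$, and

$$F(z)\le C\Gamma(z)\omega,\qquad|F(z)-F(z')|\le C\|z-z'\|_\infty\big(\Gamma(z)+\Gamma(z')\big)\omega.\tag{4.1}$$

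The first bound holds because $N^{\delta/2}(\cdot\,;z)\le(2\|z\|_{C^{H/2}}/\delta)^{2\beta}$. The second follows from (3.3) if $\|z-z'\|_\infty\le\eta$, and from the first otherwise. All moments of $\Gamma(Z_t^\tau)$ are bounded, by the Burkholder and Kolmogorov inequalities.

Take $\tau=(\varepsilon/\delta)^\beta$, and put $S^\pm(x)=\int_0^TF^\pm(Z_t^\tau)_\tau(x-X_t)\,dt$. Averaging the first line of (3.2) over grids of mesh $\tau$, we get

$$\delta^{\beta-1}S^-(x)-Q\le\varepsilon^{\beta-1}N_T^\varepsilon(x)\le\delta^{\beta-1}S^+(x)+Q.\tag{4.2}$$

The term $Q$ comes from $t\in[-\tau,0]\cup[T-\tau,T]$. It does not depend on $x$, and it is $O(\tau^{1-H})$ in every $L^m$.

*Step* 2. Define $D_t$ and $\widetilde D_t$ by (3.6) and (3.7), with $F=F^\pm$. We claim that, for some $c>0$ and all $m$,
$$\sup_x\Big\|\int_0^TD_t(x)\,dt\Big\|_{L^m}\le C_m\tau^c.\tag{4.3}$$
Choose $R=\tau^{-q}$, where $q=\min(\frac\zeta4,\frac{1-H}2)$. The times $t\le R\tau$ contribute $O(\tau^{(1-H)/2})$. For $t\ge R\tau$, property (P) holds. In addition,
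$$Z_t^\tau(u)-\widetilde Z_t(u)=I_t(k''_u;M)+I_t(k'_u;M)-\sigma_tI_t(k'_u;W).$$
By (3.5) and the Burkholder and Kolmogorov inequalities, in every $L^m$,
$$\|Z_t^\tau-\widetilde Z_t\|_\infty+\tau^{-H}|X_t-\widetilde X_t|+|\xi_t-\sigma_t|=O\big(R^{-\nu}+R^H(R\tau)^\zeta\big)=O(\tau^{q\nu}).$$
Hence (4.1) provides variables $G_t$, with all moments bounded uniformly in $t$ and $\tau$, such that
$$|D_t(x)-\widetilde D_t(x)|\le\tau^{q\nu}G_t\,\omega_\tau(x-X_t),\qquad|\widetilde D_t(x)|\le G_t\,\omega_\tau(x-X_t).$$
Let $J=\int_{R\tau}^TG_t\,\omega_\tau(x-X_t)\,dt$. For any $c'>0$,
$$J\le\tau^{-c'}\omega_\tau*\ell_T(x)+\tau^{-H}\int_{R\tau}^TG_t\mathbf 1_{\{G_t>\tau^{-c'}\}}\,dt,$$
so $\|J\|_{L^m}\le C\tau^{-c'}$. This controls the integral of $D-\widetilde D$.

Write $\int_{R\tau}^T\widetilde D_t(x)\,dt=\sum_id_i$, where the $d_i$ are the integrals over consecutive blocks of length $(R+1)\tau$. By (P), the terms of each parity are martingale differences. There are at most $C/\tau$ terms, each is $O(\tau^{(1-H)/2})$ in $L^m$, and $\sum|d_i|\le J$. Burkholder's inequality gives
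$$\Big\|\sum_id_i\Big\|_{L^m}^2\le C\big\|\max_i|d_i|\big\|_{L^m}\|J\|_{L^m}\le C\tau^{(1-H)/2-1/m-c'}.$$
Since we may take $m$ large and $c'$ small, (4.3) follows.

*Step* 3. Almost surely and uniformly in $x$,
$$\int_0^T\bar F(\xi_t)_\tau(x-X_t)\,dt\longrightarrow\int_0^T\|\bar F(\xi_t)\|_1\,\ell(dt,x).$$
If the argument of $\bar F$ is replaced by a step function, this follows from the uniform continuity of $\ell$. The general case follows because $|\bar F(\sigma)-\bar F(\sigma')|\le C|\sigma-\sigma'|\omega$ and $\ell_T$ is bounded. By (3.4), $\delta^{\beta-1}\|\bar F^\pm(\sigma)\|_1\to\lambda_H\kappa_H^{-\beta}\sigma^\beta$ as $\delta\to0$, uniformly for bounded $\sigma$. The indicator in $F^+$ contributes only $O(\delta^{\beta-1})$.

Now apply (4.2), (4.3) and the Borel–Cantelli lemma, and let $\delta\to0$. This proves the theorem along $\varepsilon=1/n$, uniformly over $x\in n^{-3}\mathbb Z\cap[-n,n]$. For $\frac1{n+1}\le\varepsilon\le\frac1n$ and $n$ large, (3.3) places $N_T^\varepsilon(x)$ between the values of $N_T^{1/(n-1)}$ and $N_T^{1/(n+2)}$ at the nearest points of their grids. The uniform continuity of $L_T$ completes the proof. $\square$

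**5. The crossing constant.** We compare the fBm with Gaussian processes whose crossings can be counted explicitly. The following lemma combines the interpolation proof of the Sudakov–Fernique inequality with submodularity; see [17] for this principle.

LEMMA 5.1. *Let $U$ and $U'$ be continuous centered Gaussian processes on a compact interval $I$, with $E(U_t-U_s)^2\le E(U'_t-U'_s)^2$ for all $s,t$. Then $EV^1(U,I)\le EV^1(U',I)$.*

PROOF. By monotone convergence we may replace $I$ by a set of $n$ points. For $z\in\mathbb R^n$, the number $N^1(x;z)$ is the minimum of $\sum_i|s_{i+1}-s_i|$ over the $s\in\{0,1\}^n$ such that $s_i=1$ when $z_i\ge x+\frac12$ and $s_i=0$ when $z_i\le x-\frac12$.

If $s$ and $s'$ are admissible for $z$ and $z'$, then $s\vee s'$ and $s\wedge s'$ are admissible for $z\vee z'$ and $z\wedge z'$, and their total number of changes is no larger. So $N^1(x;\cdot)$ is submodular, and by (3.1) so is $V^1$. The latter is also Lipschitz and invariant under the addition of constants.

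A mollification $f$ of $V^1$ therefore satisfies $\partial_{ij}f\le0$ for $i\ne j$, and $\sum_j\partial_{ij}f=0$. Take $U$ and $U'$ independent, and let $U^y=\sqrt{1-y}\,U+\sqrt y\,U'$. Gaussian integration by parts gives
$$\frac d{dy}Ef(U^y)=-\frac14\sum_{i\ne j}\big(E(U'_i-U'_j)^2-E(U_i-U_j)^2\big)\,E\,\partial_{ij}f(U^y)\ge0.\qquad\square$$

THEOREM 5.2. *We have $\lambda_H>c_H$ for $0<H<\frac12$, and $\lambda_H<c_H$ for $\frac12<H<1$.*

PROOF. Let $\mathcal N$ be standard normal, and let $m(p)=E|\mathcal N|^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$, so that $c_H=m(\beta)$.

*Step* 1. For $s>0$ put $a=(1-2\alpha)s^{2\alpha}$ and $b=2\alpha s^{2\alpha-1}$. Then $a+bt$ is the tangent to $t^{2\alpha}$ at $s$.

If $\alpha>0$, we have $t^{2H}\le at+bt^2$. Compare $B^H$ with $\sqrt a\,W_t+\sqrt b\,\mathcal Nt$, where $\mathcal N$ is independent of $W$. Lemmas 5.1 and A.3 give
$$\lambda_H\le E\big(\sqrt b\,\mathcal N\coth(\sqrt b\,\mathcal N/a)\big).\tag{5.1}$$

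If $\alpha<0$, we have $t^{2H}\ge at(1-t/l)$, where $l=a/|b|$. Extend periodically a Brownian bridge on $[0,l]$ with variance rate $a$. Its increments have variances at most those of $B^H$. Lemmas 5.1 and A.4 give
$$\lambda_H\ge\frac{g(al)}l,\qquad g(v)=4\sum_{k\ge1}ke^{-2k^2/v}.\tag{5.2}$$

*Step* 2. For $c>0$, choose $s^{2H}=c/(1-2\alpha)^2$. Then $a^2/|b|=c/|2\alpha|$ and
$$a+\frac{cb}a=\Lambda_c(\beta),\qquad\text{where }\ \Lambda_c(p)=(2/p)^p(p-1)^{p-1}c^{1-p/2}.\tag{5.3}$$
By the convexity of $x^{-2}$,
$$(\log m)''(p)=\sum_{k\ge0}\frac1{(p+1+2k)^2}\le\frac1{2p}.\tag{5.4}$$
On the other hand, $(\log\Lambda_c)''(p)=1/(p(p-1))$. Hence $\psi_c=\log m-\log\Lambda_c$ is strictly concave on $(1,3)$, and $\psi_c(2)=0$.

*Step* 3. Suppose $\frac12<H\le\frac34$. Since $x\coth x\le1+x^2/3$, (5.1) and (5.3) give $\lambda_H\le\Lambda_{1/3}(\beta)$. Now
$$\Lambda_{1/3}(\tfrac43)=(\tfrac34)^{2/3}<0.826<0.830<m(\tfrac43).$$
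By concavity, $\psi_{1/3}>0$ on $[\frac43,2)$, which is the claim.

Suppose $\frac34\le H<1$. Take $s=1$, so that $0<a\le\frac12$ and $b=1-a$. We have $\int_0^\infty(x\coth x-x)\,dx=\pi^2/12$, and the density of $|\mathcal N|$ is at most $m(1)$. So (5.1) gives
$$\lambda_H\le m(1)\,\frac{1-a+\pi^2a^2/12}{\sqrt{1-a}}.$$
The numerator is convex and the denominator is concave. They agree at $a=0$, and $\frac12+\frac{\pi^2}{48}<\frac1{\sqrt2}$. Hence $\lambda_H\le m(1)$. Finally $m(1)<m(\beta)$, because $\log m$ is convex and $(\log m)'(1)=\frac12(\log2-\gamma_E)>0$, where $\gamma_E$ is Euler's constant.

*Step* 4. Suppose $\frac38\le H<\frac12$. Take $c=0.47$ in Step 2, so that $v=al\ge4c$. By Lemma A.4, $g(v)\ge v-\frac13-\frac1{4v}\ge v-c$. Then (5.2) and (5.3) give $\lambda_H\ge\Lambda_c(\beta)$. Since
$$\psi_c'(2)=\tfrac12(2-\gamma_E-\log2+\log0.47)<0,$$
concavity shows that $\psi_c<0$ on $(2,\frac83]$, which is the claim.

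Suppose $H\le\frac38$. Choose $s$ so that $al=4/\beta$. Then $1/l=\frac12(\beta-1)^{\beta-1}(\beta-2)^{1-\beta/2}$. Keeping only the first term of $g$, we obtain
$$\lambda_H\ge2\Psi(\beta)(\beta/e)^{\beta/2},\qquad\Psi(p)=(p-1)^{p-1}p^{-p/2}(p-2)^{1-p/2}.$$
Here $(\log\Psi)'(p)=\frac12\log\frac{(p-1)^2}{p(p-2)}>0$ and $\Psi(\frac83)^3=\frac{3125}{8192}>2^{-3/2}$. Hence $\lambda_H>\sqrt2\,(\beta/e)^{\beta/2}$.

By (5.4), the function $\log m(p)-\frac p2\log(p/e)$ is concave. By Stirling's formula it tends to $\log\sqrt2$ at infinity, so it never exceeds this value. Thus $m(\beta)\le\sqrt2\,(\beta/e)^{\beta/2}<\lambda_H$. $\square$

## APPENDIX

### A.1. Two auxiliary estimates.

LEMMA A.1. *Let $A$ be a continuous nondecreasing function on $\mathbb R$, and set $q_t(h)=h^{-2H}\int_{t-h}^t(t-s)^{2\alpha}\,dA_s$. For almost every $t$,*
$$\lim_{h\to0}q_t(h)=\frac{A'_t}{2H},\qquad\sum_{k\ge0}|q_t(2^{-k})-q_t(2^{-k-1})|^2<\infty.$$

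PROOF. Put $m_t(h)=(A_t-A_{t-h})/h$. At a point of differentiability, integration by parts gives
$$q_t(h)=m_t(h)-2\alpha\int_0^1w^{2\alpha}m_t(wh)\,dw,\tag{A.1}$$
which yields the limit. Almost every $t$ lies in one of the compact sets
$$E=\{t\in[-n,n]:|A_s-A_t|\le n|s-t|\text{ whenever }|s-t|\le1\}.$$
By (A.1) and Minkowski's inequality, it suffices to bound
$$\int_E\sum_{k\ge0}|m_t(h_k)-m_t(h_{k+1})|^2\,dt,\qquad h_k=w2^{-k},\tag{A.2}$$
uniformly in $w\in(0,1]$.

Let $\widetilde A$ be a compactly supported Lipschitz function equal to $A$ on $E$. For $\widetilde A$, the bound on (A.2) follows from Plancherel's theorem, because $\chi(y)=(1-e^{-iy})/(iy)$ satisfies $|\chi(y)-\chi(y/2)|\le C\min(|y|,|y|^{-1})$.

Let $d(s)$ be the distance from $s$ to $E$. Then $|A_s-\widetilde A_s|\le Cd(s)$ when $d(s)\le1$. So the contribution of $A-\widetilde A$ to (A.2) is at most
$$C\int_E\sum_k\frac{d(t-h_k)^2}{h_k^2}\,dt\le C\int_{-n-1}^n\ \sum_{k:\,h_k\ge d(s)}\frac{d(s)^2}{h_k^2}\,ds\le C.\qquad\square$$

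LEMMA A.2. *Let $rH>1$. On a finite measure space, consider a family of random elements $z$ of $C[0,1]$ with $z(0)=0$ and $\mathbb E|z(u)-z(u')|^r\le C|u-u'|^{rH}$. This family is tight, and $V^\delta(z)$ is uniformly integrable for each $\delta>0$.*

PROOF. Tightness is Kolmogorov's criterion. Let $z_j$ be the linear interpolation of $z$ on $2^{-j}\mathbb Z$, and let $\|\cdot\|_{p\text{-var}}$ be the $p$-variation seminorm. Since $(|x+y|-\delta)_+\le|x|+\delta^{1-r}|y|^r$,
$$V^\delta(z)\le\|z_j\|_{1\text{-var}}+\delta^{1-r}\|z-z_j\|^r_{r\text{-var}}.$$
For fixed $j$, the first term is bounded in $L^r$. The function $z_{l+1}-z_l$ consists of $2^l$ nonoverlapping tents, and its $r$-variation to the power $r$ is at most a constant times the sum of the $r$th powers of their heights. So $\mathbb E\|z_{l+1}-z_l\|^r_{r\text{-var}}\le C2^{-l(rH-1)}$. Summing over $l\ge j$, we see that the second term has mean at most $C2^{-j(rH-1)}$. $\square$

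### A.2. Crossings of Brownian paths.

The rate in the next lemma is known (see [14]). We prove the bound that we use.

LEMMA A.3. *If $z_t=\sqrt a\,W_t+\mu t$ with $\mu\ne0$, then $EV^1(z,[0,T])\le T\mu\coth(\mu/a)$.*

PROOF. Assume $\mu>0$. From the upper edge of a band of width one, $z$ reaches the lower edge with probability $q=e^{-2\mu/a}$. From either edge, the expected total number of crossings is thus at most $1+2q/(1-q)=\coth(\mu/a)$. The set of bands reached before time $T$ has expected measure $\mu T+O(1+\sqrt T)$. By (3.1), $\limsup_{T\to\infty}T^{-1}EV^1(z,[0,T])\le\mu\coth(\mu/a)$. Superadditivity gives the bound for each $T$. $\square$

LEMMA A.4. *Let $z$ be the periodic extension of a Brownian bridge on $[0,l]$ with variance rate $v/l$, and let $g$ be as in* (5.2). *Then $EV^1(z,[0,nl])\ge(n-1)g(v)$ for every integer $n\ge1$. Moreover,*
$$g(v)\ge v-\frac13-\frac1{4v}.$$

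PROOF. Let $U_c$ be the number of upcrossings of $[c,c+1]$ per period. In $n$ periods this band is crossed at least $2(n-1)U_c$ times. Put $h(y)=e^{-2y^2/v}$. For the first assertion it suffices to show that
$$\int_{\mathbb R}P(U_c=k)\,dc=2h(k),\qquad k\ge1.\tag{A.3}$$
By repeated reflection, the bridge visits in order the turning points of a zigzag from $0$ to $0$ of total length $2y$ with probability $h(y)$. So $P(U_c\ge k)=h(c+k)$ for $c>0$. By symmetry, the levels $c\notin[-1,0]$ contribute $2\int_k^{k+1}h(y)\,dy$ to (A.3).

For $-1<c<0$, let $J$ be the largest number of alternating visits of the bridge to the two edges, so that $U_c=\lfloor J/2\rfloor$. Let $A_j$ and $B_j$ be the events that $j$ alternating visits occur, starting from the upper and from the lower edge, respectively. Their union is $\{J\ge j\}$ and their intersection is $\{J\ge j+1\}$. Hence
$$\begin{aligned}P(U_c=k)&=P(A_{2k})+P(B_{2k})-P(A_{2k+1})-P(B_{2k+1})\\&=2h(k)-h(k+1+c)-h(k-c).\end{aligned}$$
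Integrating over $c\in(-1,0)$ completes the proof of (A.3).

For the second assertion, apply the Euler–Maclaurin formula to $f(x)=4xh(x)$:
$$g(v)=v-\frac13-\frac1{24}\int_0^\infty\{x\}^2(1-\{x\})^2f^{(4)}(x)\,dx.$$
We have $f'''(x)=\frac8v(-8y^4+24y^2-6)e^{-y^2}$, where $y=x\sqrt{2/v}$. The positive critical points are given by $y^2=(5\pm\sqrt{10})/2$. The function $\frac v8f'''$ increases from $-6$ to a value below $4$, decreases to a value above $-1$, and then increases to $0$. Thus $\int_0^\infty(f^{(4)})_+\,dx\le88/v$. The subtracted term is therefore at most $88/(384v)<1/(4v)$. $\square$
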